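\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\boldsymbol{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Random Real forcing at successor cardinals]{Random Real Forcing at Successor Cardinals and a Basis Theorem for Cohen Forcing}
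\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah asked whether an uncountable cardinal $\lambda=\lambda^{<\lambda}$ carries a non-trivial forcing which, in analogy with Random Real forcing, is ${<}\lambda$-strategically complete, satisfies the $\lambda^+$-c.c.\ and adds no $\lambda$-Cohen real. Earlier generalizations of Random Real forcing concern inaccessible $\lambda$. We show that at successor cardinals the question is independent of ZFC. Relative to a weakly compact cardinal, it is consistent that every atomless ${<}\lambda$-strategically complete $\lambda^+$-c.c.\ forcing adds a $\lambda$-Cohen real. In particular, CH is consistent with the statement that every atomless countably closed $\aleph_2$-c.c.\ forcing adds a Cohen subset of $\omega_1$. For forcings that add a subset of $\lambda$, no large cardinal is needed. In the other direction, if $\lambda$ is not strongly inaccessible and $2^\lambda=\lambda^+$, there is a ${<}\lambda$-complete $\lambda$-centred tree forcing that adds a new $\lambda$-real and no $\lambda$-Cohen real.
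\end{abstract}

\maketitle

\section*{Introduction}

Cohen forcing and Random Real forcing are the two basic c.c.c.\ ways of adding a real, and neither adds a generic for the other. Prikry asked whether, consistently, every non-trivial c.c.c.\ forcing adds a Cohen real or a random real; see \cite{Vel}.

When $\aleph_0$ is replaced by an uncountable $\lambda=\lambda^{<\lambda}$, Cohen forcing generalizes directly and measure does not; see \cite{ABD} for a recent impossibility theorem. One therefore looks for a forcing with the characteristic properties of Random Real forcing. Shelah \cite[Question 1.1]{Sh:1004} put the problem in two parts:
\begin{enumerate}
\item Can a non-trivial forcing be ${<}\lambda$-strategically complete and $\lambda^+$-c.c., and add no $\lambda$-Cohen real?
\item Can it even be $\lambda$-bounding?
\end{enumerate}
He answered both positively for weakly compact $\lambda$, and the resulting ideal is studied in \cite{BGS}. Friedman and Laguzzi \cite{FL} treat inaccessible $\lambda$ using a diamond on $\lambda^+$. Cohen and Shelah \cite{CS} treat inaccessible $\lambda$ using a diamond on a suitable stationary subset of $\lambda$. Both \cite{Sh:1004} and \cite{CS} leave accessible cardinals for later work, and we know of no published treatment of that case.

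Here we settle part (1) for successor cardinals. The main result says that there may be no parallel of Random Real forcing at all: Cohen forcing alone can be a basis, in the sense of Prikry's question.

\begin{thmA}
Let $\lambda$ be a successor cardinal and let $\kappa>\lambda$ be weakly compact. In some extension by a ${<}\lambda$-complete forcing, $\lambda=\lambda^{<\lambda}$, $\kappa=\lambda^+$, and every atomless ${<}\lambda$-strategically complete $\lambda^+$-c.c.\ forcing adds a $\lambda$-Cohen real.
\end{thmA}

There is no restriction on the size or the definability of the forcing. The large cardinal serves only to remove $\lambda^+$-Suslin trees, which add no subset of $\lambda$. Some such hypothesis is to be expected: if $\lambda=\lambda^{<\lambda}>\aleph_1$ is a successor and $\lambda^+$ is not Mahlo in $L$, there is a ${<}\lambda$-complete $\lambda^+$-Suslin tree \cite{LHR}. For forcings that add a $\lambda$-real, the Cohen model suffices, and a weaker chain condition is enough.

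\begin{thmB}
Let $\lambda=\lambda^{<\lambda}$ be a successor cardinal with $2^\lambda=\lambda^+$. After adding $\lambda^{++}$ many $\lambda$-Cohen reals, every ${<}\lambda$-strategically complete $\lambda^{++}$-c.c.\ forcing that adds a new $\lambda$-real adds a $\lambda$-Cohen real.
\end{thmB}

The failure of GCH at $\lambda$ in these models is necessary.

\begin{thmC}
Let $\lambda=\lambda^{<\lambda}$ be uncountable and not strongly inaccessible, and assume $2^\lambda=\lambda^+$. There is a ${<}\lambda$-complete tree forcing which is the union of $\lambda$ centred sets, adds a new $\lambda$-real, and adds no $\lambda$-Cohen real.
\end{thmC}

As for part (2), a classical argument of Silver shows that at an accessible $\lambda$, a strategically complete $\lambda$-bounding forcing adds no $\lambda$-real. The right substitute lets the bound on $f(\alpha)$ depend on $f\rest\alpha$. We call this \emph{tree-bounding}. At an inaccessible cardinal it is the same as $\lambda$-bounding, and at a successor cardinal it turns out to be the same as adding no $\lambda$-Cohen real.

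Section \ref{sec:prelim} proves this equivalence, and Section \ref{sec:pos} proves Theorem C. Section \ref{sec:neg} is the heart of the paper. There we show that after a certain kind of iteration, tree-bounding, strategic completeness and the chain condition cannot coexist in a forcing that adds a $\lambda$-real. This gives Theorem B, and in Section \ref{sec:suslin} it gives Theorem A.

Several ingredients come from earlier work. The closest results on adding $\lambda$-Cohen reals are those of Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW}, for Laver-like tree forcings; like them, we build Cohen reals by concatenation. The diagonalization in Lemma \ref{equiv} is of a kind going back to Sierpi\'nski; compare \cite{Hyt}. The forcing of Theorem C is a subforcing of Kanamori's perfect-set forcing \cite{Kan}. It is built in $\lambda^+$ steps, as in \cite{Jen,FL}, and uses the splitting argument of Sacks, but its chain condition is obtained without a diamond. At $\aleph_0$, the conflict between chain conditions and strong localization was exploited by Shelah \cite{Sh:723} and Veli\v{c}kovi\'c \cite{Vel}. The method of Section \ref{sec:suslin}, including the chain condition argument, is due to Laver and Shelah \cite{LS}; we include a proof of the version that we need.

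\medskip\noindent Notation:
\begin{enumerate}
\item $\lambda$ is an uncountable cardinal, and $\lambda=\lambda^{<\lambda}$ except in the ground model of Section \ref{sec:suslin}.
\item A set is \emph{small} if it has size $<\lambda$, and a sequence is \emph{short} if it has length $<\lambda$. ``Almost all'' means ``all outside a small set''.
\item $\T={}^{<\lambda}2$. We write $\lg(s)$ for the length of $s$, and $s\trianglelefteq t$ if $s$ is an initial segment of $t$. A \emph{tree} in $\T$ is a subset closed under initial segments. A \emph{$\lambda$-real} is a member of ${}^\lambda2$.
\item In a forcing, $p\le q$ means that $q$ is stronger than $p$.
\end{enumerate}

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\begin{defn}
Let $\PP$ be a forcing.
\begin{enumerate}
\item $\PP$ is \emph{${<}\lambda$-complete} if every short increasing sequence has an upper bound.
\item In the game of length $\alpha$ above $p\in\PP$, two players build an increasing sequence of conditions above $p$. In each round $\beta<\alpha$, COM moves first and INC answers. COM wins if she is always able to move. $\PP$ is \emph{${<}\lambda$-strategically complete} if COM has a winning strategy for every $p$ and every $\alpha<\lambda$.
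\item A $\lambda$-real is \emph{$\lambda$-Cohen} over $V$ if it has an initial segment in every dense subset of $\T$ that belongs to $V$.
\end{enumerate}
\end{defn}

A ${<}\lambda$-strategically complete forcing adds no short sequence of ground model sets. We say that $\PP$ \emph{adds} an object of some kind if every generic extension has one, and \emph{adds no} such object if none has. Strategic completeness, chain conditions and atomlessness pass to the cone above any condition, so a forcing that fails to add a $\lambda$-Cohen real may be assumed to add none.

\begin{defn}
Let $\PP$ be a forcing that adds no short sequences.
\begin{enumerate}
\item $\PP$ is \emph{$\lambda$-bounding} if every $f:\lambda\to\lambda$ in a generic extension is pointwise bounded by a member of $({}^\lambda\lambda)^V$.
\item $\PP$ is \emph{tree-bounding} if for every $f:\lambda\to\lambda$ in a generic extension there is $H:{}^{<\lambda}\lambda\to[\lambda]^{<\lambda}$ in $V$ such that $f(\alpha)\in H(f\rest\alpha)$ for all $\alpha<\lambda$.
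\item A tree $K\subseteq\T$ is \emph{narrow} if all its levels are small.
\end{enumerate}
\end{defn}

For strongly inaccessible $\lambda$, the sequences obeying a given $H$ form a tree with small levels, so the two bounding notions agree. For other $\lambda$ the first notion is too strong.

\begin{claim}[Silver]\label{silver}
Suppose that $\lambda$ is not strongly inaccessible and $\PP$ is ${<}\lambda$-strategically complete. Then $\PP$ adds no new $\lambda$-branch to a narrow tree. Hence, if $\PP$ is $\lambda$-bounding, it adds no new $\lambda$-real.
\end{claim}

\begin{proof}
Let $\nu<\lambda$ be the least cardinal with $2^\nu=\lambda$, so that ${}^{<\nu}2$ is small. Suppose $p$ forces that $\dot x$ is a new branch of a narrow tree $K$. Build plays of length $\nu+1$ above $p$, arranged along ${}^{\le\nu}2$, in which COM follows her winning strategy. Let $p_\rho$ be her move at $\rho$. If $\lg(\rho)<\nu$, continue with two answers of INC that force incomparable initial segments of $\dot x$. All these initial segments have length below some $\alpha<\lambda$. Extending each $p_\rho$, $\rho\in{}^\nu2$, to decide $\dot x\rest\alpha$ gives $\lambda$ distinct nodes on level $\alpha$ of $K$, a contradiction.

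For the last statement, identify $\T$ with $\lambda$. A ground model bound for $\alpha\mapsto x\rest\alpha$ gives a narrow ground model tree of which $x$ is a branch.
\end{proof}

\begin{lem}\label{equiv}
Suppose that $\PP$ adds no short sequences. If $\PP$ is tree-bounding, it adds no $\lambda$-Cohen real. If $\lambda$ is a successor cardinal, the converse holds.
\end{lem}

\begin{proof}
If $y$ is $\lambda$-Cohen, then by density the increasing enumeration $f$ of $y^{-1}\{1\}$ escapes every $H\in V$.

For the converse, let $\lambda=\mu^+$ and list ${}^\mu(\T\setminus\{\varnothing\})$ as $\langle a_\beta:\beta<\lambda\rangle$. For each $\gamma<\lambda$ we have $|\gamma+1|\le\mu$, so we can choose $b_\gamma\in{}^\mu(\T\setminus\{\varnothing\})$ that agrees in some coordinate with each $a_\beta$, $\beta\le\gamma$. For $\rho\in{}^{\le\lambda}\lambda$ and $i<\mu$, let $y_i(\rho)$ be the concatenation of $\langle b_{\rho(\alpha)}(i):\alpha<\lg(\rho)\rangle$.

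Let $f:\lambda\to\lambda$ belong to a generic extension with no $\lambda$-Cohen real. For $i<\mu$ choose a dense set $D_i\subseteq\T$ in $V$ that contains no initial segment of the $\lambda$-real $y_i(f)$. The sequence $\langle D_i:i<\mu\rangle$ is in $V$. Working in $V$, choose for each $\rho\in{}^{<\lambda}\lambda$ an ordinal $\beta(\rho)$ such that
\[
y_i(\rho)\cat a_{\beta(\rho)}(i)\in D_i\qquad\text{for all }i<\mu.
\]
If $f(\alpha)\ge\beta(f\rest\alpha)$, then $b_{f(\alpha)}(i)=a_{\beta(f\rest\alpha)}(i)$ for some $i$, so $y_i(f)$ has an initial segment in $D_i$. This is impossible. Thus $f(\alpha)<\beta(f\rest\alpha)$ for all $\alpha$.
\end{proof}

We shall use tree-bounding in the following form.

\begin{lem}\label{local}
Let $\PP$ be tree-bounding and let $B_\delta\subseteq\T$ for $\delta<\lambda$. Suppose $\dot x$ is forced to be a $\lambda$-real with an initial segment in each $B_\delta$. Then for every $p\in\PP$ there are $q\ge p$ and a function $\Sigma$ on $\T$ such that each $\Sigma(s)$ is a small subset of $B_{\lg(s)}$, and
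\[
q\Vdash\text{``for club many $\delta<\lambda$, $\dot x$ has an initial segment in $\Sigma(\dot x\rest\delta)$''.}
\]
\end{lem}

\begin{proof}
Let $\dot f(\delta)$ name the shortest initial segment of $\dot x$ in $B_\delta$. Since $|\T|=\lambda$, there are $q\ge p$ and $H:{}^{<\lambda}\T\to[\T]^{<\lambda}$ such that $q$ forces $\dot f(\delta)\in H(\dot f\rest\delta)$ for all $\delta$.

For $s\in\T$ and $\epsilon<\lg(s)$, let $f_s(\epsilon)$ be the shortest initial segment of $s$ in $B_\epsilon$, if there is one. Put $\Sigma(s)=H(f_s)\cap B_{\lg(s)}$ if $f_s$ is defined on all of $\lg(s)$, and $\Sigma(s)=\varnothing$ otherwise. In the extension, club many $\delta$ satisfy $\lg(f(\epsilon))<\delta$ for all $\epsilon<\delta$. For these $\delta$ we have $f\rest\delta=f_{x\rest\delta}$, so $f(\delta)\in\Sigma(x\rest\delta)$.
\end{proof}

\section{A New $\lambda$-Real without $\lambda$-Cohen Reals, for Accessible $\lambda$}\label{sec:pos}

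In this section $\lambda$ is not strongly inaccessible and $2^\lambda=\lambda^+$. As before, $\nu<\lambda$ is the least cardinal with $2^\nu=\lambda$.

\subsection{Skeletons and Rules}

We represent the perfect trees of \cite{Kan} by their sets of splitting nodes.

\begin{defn}
A set $p\subseteq\T$ is a \emph{skeleton} if:
\begin{enumerate}
\item it has a least element, its \emph{trunk} $\tr(p)$;
\item it is closed under unions of non-empty short increasing sequences;
\item for all $t\in p$ and $k<2$, there is a least element of $p$ extending $t\cat k$.
\end{enumerate}
Define $e_p:\T\to p$ as follows: $e_p(\varnothing)=\tr(p)$, $e_p(\rho\cat k)$ is the least element of $p$ extending $e_p(\rho)\cat k$, and $e_p$ is continuous at limits.
\end{defn}

\begin{claim}\label{skel}
\leavevmode
\begin{enumerate}
\item $e_p$ is a bijection from $\T$ onto $p$ that preserves meets. So $|p|=\lambda$ and $p$ is closed under meets.
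\item The intersection of a short $\subseteq$-decreasing sequence of skeletons is a skeleton, whose trunk is the union of their trunks.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Only surjectivity needs comment. For $u\in p$ there is a longest $\rho$ with $e_p(\rho)\trianglelefteq u$. If $e_p(\rho)\cat k\trianglelefteq u$, then $e_p(\rho\cat k)\trianglelefteq u$. So $e_p(\rho)=u$.

(2) The trunks increase. Their union lies in each of the skeletons and is the least element of the intersection. For $t$ in the intersection, the same argument applies to the least elements extending $t\cat k$.
\end{proof}

\begin{defn}
A \emph{rule} is a function $\sigma:\T\times2\to\T$ with $t\cat k\trianglelefteq\sigma(t,k)$. For $s\in\T$, let $p(\sigma,s)$ be the closure of $\{s\}$ under $\sigma(\cdot,0)$, $\sigma(\cdot,1)$ and unions of non-empty short increasing sequences. Write $\sigma\le^*\sigma'$ if $p(\sigma',s)\subseteq p(\sigma,s)$ for almost all $s$.
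\end{defn}

The set $p(\sigma,s)$ is a skeleton with trunk $s$. If $t$ belongs to it, its elements extending $t$ form $p(\sigma,t)$, and its elements extending $t\cat k$ form $p(\sigma,\sigma(t,k))$.

\begin{claim}\label{bound}
Every $\le^*$-increasing sequence of rules $\langle\sigma_\xi:\xi<\eta\rangle$, with $0<\eta<\lambda^+$, has a $\le^*$-upper bound.
\end{claim}

\begin{proof}
Write $\eta$ as the union of a continuous non-decreasing sequence $\langle a_i:i<\lambda\rangle$ of small sets, with $a_0=\{0\}$. Fix a bijection $\iota:\T\to\lambda$. For $t\in\T$, let $i(t)$ be the largest $i\le\iota(t)$ for which $\langle p(\sigma_\xi,t):\xi\in a_i\rangle$ is $\subseteq$-decreasing; it exists by continuity. The intersection of this sequence is a skeleton with trunk $t$. Choose $\sigma(t,k)$ in it, extending $t\cat k$.

For each $i$, almost all $t$ satisfy $i(t)\ge i$. So for each $\xi<\eta$ there is a small set $Z$ such that $\sigma(t,k)\in p(\sigma_\xi,t)$ whenever $t\notin Z$. We may take $Z$ closed under initial segments. If $s\notin Z$, then $p(\sigma_\xi,s)$ is disjoint from $Z$ and hence closed under $\sigma$. So it contains $p(\sigma,s)$.
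\end{proof}

\subsection{Defining the Forcing}

\begin{defn}\label{maindef}
Let $\langle L_\xi:\xi<\lambda^+\rangle$ list, each cofinally often, all sets of at most $\lambda$ pairs $(q,\rho)$ with $q$ a skeleton and $\rho\in{}^{<\lambda}\lambda$. We define a $\le^*$-increasing sequence of rules $\langle\sigma_\xi:\xi<\lambda^+\rangle$, writing $p_{\xi,t}$ for $p(\sigma_\xi,t)$.
\begin{enumerate}
\item $\sigma_0(t,k)=t\cat k$. At limit stages use Claim \ref{bound}.
\item\label{succ} Given $\sigma_\xi$ and $t$, suppose there are $t_k\in p_{\xi,t}$ and $(q_k,\rho_k)\in L_\xi$, for $k<2$, such that
\[
t\cat k\trianglelefteq t_k,\qquad p_{\xi,t_k}\subseteq q_k,\qquad \rho_0,\rho_1\text{ are incomparable}.
\]
Then choose such objects and put $\sigma_{\xi+1}(t,k)=t_k$. If there are none, put $\sigma_{\xi+1}(t,k)=\sigma_\xi(t,k)$. Note that $p_{\xi+1,s}\subseteq p_{\xi,s}$ for every $s$.
\item An ordinal $\xi<\lambda^+$ is a \emph{witness} for a skeleton $p$ if $p_{\xi,t}\subseteq p$ for almost all $t\in p$. The forcing $\QQ$ consists of the skeletons that have a witness, with $p\le q$ iff $p\supseteq q$.
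\end{enumerate}
\end{defn}

Every ordinal between a witness and $\lambda^+$ is a witness. Each $p_{\xi,s}$ is a condition, and so is $\{u\in p:t\trianglelefteq u\}$ whenever $t\in p\in\QQ$. It follows that the union of the trunks in a generic filter is a new $\lambda$-real.

\subsection{Properties of the Forcing}

\begin{claim}\label{cc}
$\QQ$ is ${<}\lambda$-complete. It is the union of $\lambda$ classes, in each of which every small subset has an upper bound in $\QQ$. In particular it satisfies the $\lambda^+$-c.c.
\end{claim}

\begin{proof}
The conditions in a short increasing sequence have a common witness, and this is a witness for their intersection.

Classify the conditions $p$ by $e_p\rest{}^{<\nu}2$. Since ${}^{<\nu}2$ is small, there are at most $\lambda$ classes. By continuity, all conditions in a class contain the same $\lambda$ nodes $e_p(\rho)$, $\rho\in{}^\nu2$. Given a small subset of the class, take a common witness $\xi$. For almost all $t$ among these $\lambda$ nodes, $p_{\xi,t}$ is an upper bound.
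\end{proof}

\begin{thm}\label{Qbounding}
$\QQ$ is tree-bounding. Moreover, the sets $H(\rho)$ can be taken to have at most two elements.
\end{thm}

\begin{proof}
Let $p\in\QQ$ and let $\dot f$ name a function from $\lambda$ to $\lambda$. We may assume that $p\Vdash\dot f\notin V$. For $\rho\in{}^{<\lambda}\lambda$, let $A_\rho$ be maximal among the antichains of conditions that force $\rho\trianglelefteq\dot f$. The set $L=\{(q,\rho):q\in A_\rho\}$ has size at most $\lambda$. Choose $\xi$ with $L_\xi=L$ that is a witness for $p$ and for all members of all the $A_\rho$. Choose $s$ with $p_{\xi,s}\subseteq p$.

We check that the objects of Definition \ref{maindef}(\ref{succ}) exist for every $t\in p_{\xi,s}$. Since $\dot f$ is new, there are conditions $r_k\ge p_{\xi,\sigma_\xi(t,k)}$, $k<2$, forcing incomparable initial segments $\rho_k$ of $\dot f$. We may assume that $r_k$ extends some $q_k\in A_{\rho_k}$. As $r_k\subseteq q_k$ has size $\lambda$, some $t_k\in r_k$ satisfies $p_{\xi,t_k}\subseteq q_k$.

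Let $q=p_{\xi+1,s}\ge p$. We have obtained:
\begin{itemize}
\item[$(\circ)$] for each $t\in q$ there are incomparable $\rho_{t,0},\rho_{t,1}$ such that every $r\ge q$ with $t\cat k\trianglelefteq\tr(r)$ forces $\rho_{t,k}\trianglelefteq\dot f$.
\end{itemize}
Let $H(\rho)$ be the set of $\alpha$ such that some $r\ge q$ forces $\rho\cat\alpha\trianglelefteq\dot f$. Suppose $r_0,r_1,r_2\ge q$ give three distinct members $\alpha_0,\alpha_1,\alpha_2$ of $H(\rho)$. Extend them so that their trunks are pairwise incomparable, and let $t\in q$ be the meet of the three trunks. Say the trunks of $r_0,r_1$ extend $t\cat k$ and that of $r_2$ extends $t\cat(1-k)$. Then $\rho_{t,k}$ is comparable with both $\rho\cat\alpha_0$ and $\rho\cat\alpha_1$, so $\rho_{t,k}\trianglelefteq\rho$. Hence $r_2$ forces both $\rho_{t,0}$ and $\rho_{t,1}$ to be initial segments of $\dot f$, a contradiction.
\end{proof}

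Theorem C follows from Claim \ref{cc}, Theorem \ref{Qbounding} and Lemma \ref{equiv}.

\section{Models in which New $\lambda$-Reals Yield $\lambda$-Cohen Reals}\label{sec:neg}

In this section $\kappa=\lambda^+$. We use a class of iterations that includes both adding $\lambda$-Cohen reals and specializing $\kappa$-Aronszajn trees.

\subsection{Colouring Iterations}

For a function $r$ defined on pairs $(\beta,u)$, with $\beta$ an ordinal and $u<\kappa$, we write $r\rest\gamma$ for its restriction to $\gamma\times\kappa$. Its \emph{support} is the set of first coordinates of its arguments. A \emph{monochromatic pair of $r$ at $\beta$} is a pair $u\ne v$ with $r(\beta,u)=r(\beta,v)$.

\begin{defn}
\leavevmode
\begin{enumerate}
\item For a graph $\Gamma$ on $\kappa$, let $\Gamma(u)$ be the set of neighbours of $u$. The graph is \emph{thin} if $|\{\Gamma(u)\cap\beta:u<\kappa\}|\le\lambda$ for every $\beta<\kappa$.
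\item A \emph{colouring iteration} of length $\theta$ is a sequence $\langle\RR_\gamma,\dot\Gamma_\beta:\gamma\le\theta,\ \beta<\theta\rangle$ as follows. Each $\dot\Gamma_\beta$ is an $\RR_\beta$-name for a thin graph on $\kappa$. The conditions of $\RR_\gamma$ are the small partial functions $r$ from $\gamma\times\kappa$ to $\lambda$ such that, for every $\beta<\gamma$, $r\rest\beta$ belongs to $\RR_\beta$ and forces that no monochromatic pair of $r$ at $\beta$ is an edge of $\dot\Gamma_\beta$. The order is inclusion.
\end{enumerate}
\end{defn}

\begin{claim}\label{basic}
In a colouring iteration:
\begin{enumerate}
\item\label{b1} Let $r$ be a small partial function from $\gamma\times\kappa$ to $\lambda$. If each monochromatic pair of $r$ is a monochromatic pair of some condition contained in $r$, then $r\in\RR_\gamma$.
\item The union of a short increasing sequence of conditions is a condition.
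\item\label{b3} If $r\in\RR_\gamma$, $\beta<\gamma$ and $r\rest\beta\le r'\in\RR_\beta$, then $r'\cup r\in\RR_\gamma$. So $\RR_\beta$ is a complete subforcing of $\RR_\gamma$.
\item\label{b4} If $r\in\RR_\gamma$, $(\beta,u)\in(\gamma\times\kappa)\setminus\dom(r)$ and $\alpha\in\lambda\setminus\ran(r)$, then $r\cup\{((\beta,u),\alpha)\}\in\RR_\gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), induction on $\beta\le\gamma$ gives $r\rest\beta\in\RR_\beta$. The other clauses follow from (1).
\end{proof}

If $G\subseteq\RR_\theta$ is generic, then $g=\bigcup G$ is a total function from $\theta\times\kappa$ to $\lambda$, and $g(\beta,\cdot)$ is a proper colouring of $\Gamma_\beta$. Every small subset of $g$ lies in $V$ and is contained in a member of $G$. For $\xi<\theta$ we define $c_\xi:\lambda\to\lambda$ by $c_\xi(\delta)=g(\xi,\delta)$.

\subsection{Traces of Conditions}

The next lemma says that, on a dense set, there are only $\lambda$ ways in which a condition can interact with $\lambda$ given conditions.

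\begin{lem}\label{trace}
Suppose $\RR=\RR_\theta$ satisfies the $\kappa$-c.c., and let $X\subseteq\RR$ have size at most $\lambda$. There are a dense set $D\subseteq\RR$, closed under unions of short increasing sequences, and sets $Y_j\subseteq\RR$ $(j<\lambda)$ of size at most $\lambda$, such that for every $m\in D$ there is $j<\lambda$ with the following properties:
\begin{enumerate}
\item[(a)] $m\cup q\in\RR$ for every $q\in Y_j$;
\item[(b)] if $a\in X$ and $r\ge m,a$, then some $q\in Y_j$ extends $a$ and is compatible with $r$.
\end{enumerate}
We call such a $Y_j$ a \emph{trace} of $m$.
\end{lem}

\begin{proof}
Take elementary submodels $N_0\in N_1\in\cdots$ of a large $\mathscr H(\chi)$, each of size $\lambda$ and containing $\lambda+1$ as a subset, with the iteration in $N_0$ and $X\subseteq N_0$. Put $N=\bigcup_nN_n$, $\beta_n=N_n\cap\kappa\in\kappa$ and $\beta_\omega=\sup_n\beta_n$.

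Let $\gamma\in N_n\cap\theta$. By thinness and the $\kappa$-c.c., there is $\beta'<\kappa$ such that $\RR_\gamma$ forces each set $\dot\Gamma_\gamma(u)\cap\beta_n$ to equal $\dot\Gamma_\gamma(u')\cap\beta_n$ for some $u'<\beta'$. By elementarity we may take $\beta'<\beta_{n+1}$.

Let $D$ consist of those $m$ such that, whenever $(\gamma,u)\in\dom(m)$ and $\gamma\in N_n$, there is $u'<\beta_{n+1}$ with
\begin{equation}\label{copy}
m\rest\gamma\Vdash\dot\Gamma_\gamma(u)\cap\beta_n=\dot\Gamma_\gamma(u')\cap\beta_n.
\end{equation}
Clearly $D$ is closed under unions of short increasing sequences. A given condition raises a small set of such requirements, and each can be met by an extension. Meeting them all and repeating $\omega$ times shows that $D$ is dense.

For $m\in D$, let $\tau(m)$ be the set of tuples $(\gamma,n,u',m(\gamma,u))$, where $(\gamma,u)\in\dom(m)$, $\gamma\in N_n$, $u\ge\beta_\omega$, and $u'$ is least satisfying \eqref{copy}. Let $Y(m)$ be the set of conditions $q$ such that $m\cap N\subseteq q\subseteq N$ and
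\begin{equation}\label{avoid}
\begin{gathered}
\text{if }(\gamma,n,u',i)\in\tau(m),\ v<\beta_n\text{ and }q(\gamma,v)=i,\\
\text{then }q\rest\gamma\Vdash v\notin\dot\Gamma_\gamma(u').
\end{gathered}
\end{equation}
Then $|Y(m)|\le\lambda$, and $Y(m)$ depends only on the two small subsets $m\cap N$ and $\tau(m)$ of $N$. So the sets $Y(m)$ can be listed as $\langle Y_j:j<\lambda\rangle$. We show that $Y(m)$ is a trace of $m$.

(a) Let $q\in Y(m)$. An entry of $m$ with argument in $N$ belongs to $m\cap N\subseteq q$, so $m\cup q$ is a function. We prove by induction on $\gamma$ that $(m\cup q)\rest\gamma$ is a condition. The only monochromatic pairs that need attention have $(\gamma,v)\in\dom(q)$ and $(\gamma,u)\in\dom(m)\setminus\dom(q)$. Here $\gamma,v\in N$, and therefore $u\ge\beta_\omega$. Take $n$ with $\gamma,v\in N_n$. By \eqref{copy} and \eqref{avoid}, $(m\cup q)\rest\gamma$ forces $v\notin\dot\Gamma_\gamma(u)$.

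(b) Let $G$ be generic with $r\in G$, and put $g=\bigcup G$. We build small sets $q^0\subseteq q^1\subseteq\cdots\subseteq g\cap N$, starting with $q^0=a\cup(m\cap N)$. Given $q^l$, consider the statements
\begin{itemize}
\item $v\notin\dot\Gamma_\gamma(v')$, for each monochromatic pair $v,v'$ of $q^l$ at $\gamma$;
\item $v\notin\dot\Gamma_\gamma(u')$, for $(\gamma,n,u',i)\in\tau(m)$ and $v<\beta_n$ with $q^l(\gamma,v)=i$.
\end{itemize}
All are true in $V[G]$, because $g(\gamma,\cdot)$ is a proper colouring and \eqref{copy} holds. Each has parameters in $N$. So $N$ has as an element a maximal antichain of $\RR_\gamma$ deciding it, and by the $\kappa$-c.c.\ this antichain is a subset of $N$. Thus each statement is forced by a member of $G\cap\RR_\gamma\cap N$. Let $q^{l+1}$ be the union of $q^l$ and one such condition for each statement.

The set $q=\bigcup_lq^l$ is in $V$. By induction on $\gamma$, each $q\rest\gamma$ is a condition, and \eqref{avoid} holds. So $a\le q\in Y(m)$. Since $q$ is contained in a member of $G$, it is compatible with $r$.
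\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{main}
Assume $\lambda=\mu^+$ and $2^\lambda=\lambda^+$, and put $\theta=\lambda^{++}$. Let $\RR=\RR_\theta$ be a colouring iteration that satisfies the $\lambda^+$-c.c. Then in $V^{\RR}$, every ${<}\lambda$-strategically complete $\theta$-c.c.\ forcing that adds a new $\lambda$-real adds a $\lambda$-Cohen real.
\end{thm}

\noindent\emph{Explanation.} Suppose a tree-bounding forcing adds a new $\lambda$-real $x$. For each $\xi$, some condition $p_\xi$ allows only $\mu$ continuations of $x\rest\delta$ to the generic height $c_\xi(\delta)$, for club many $\delta$. By the chain condition, $\mu$ of the $p_\xi$ can be imposed together. At a suitable $\delta$, the continuations that $p_\xi$ cannot be made to forbid form a narrow tree. The real $x$ leaves the union of these trees, and tree-bounding bounds the height at which it does so. We then use one $p_\xi$ to allow only $\mu$ continuations beyond that height, and the others to forbid those outside the trees, one each.

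\begin{proof}
Suppose some $r^*\in\RR$ forces that $\dot\PP$ is ${<}\lambda$-strategically complete and $\theta$-c.c., that it adds no $\lambda$-Cohen real, and that $\dot x$ is a $\dot\PP$-name for a new $\lambda$-real. The forcing $\RR$ preserves cofinalities and $\lambda=\lambda^{<\lambda}$. So by Lemma \ref{equiv}, $r^*$ forces that $\dot\PP$ is tree-bounding.

\smallskip\noindent\textbf{Step 1: Localize at generic heights.}
For $\xi<\theta$, apply Lemma \ref{local} in the extension with $B_\delta={}^{c_\xi(\delta)}2$. We obtain $\RR$-names $\dot p_\xi$ and $\dot\Sigma_\xi$ such that
\[
(r^*,\dot p_\xi)\Vdash\text{``for club many $\delta$, $\dot x$ has an initial segment in $\dot\Sigma_\xi(\dot x\rest\delta)$''.}
\]
We may assume that every condition of $\RR$ forces, for all $s\in\T$, that $\dot\Sigma_\xi(s)$ is a small set of nodes of length $\dot c_\xi(\lg(s))$.

For $s\in\T$, let $A_{\xi,s}\subseteq\RR$ be a maximal antichain of conditions deciding both $\dot c_\xi(\lg(s))$ and $\dot\Sigma_\xi(s)$. Lemma \ref{trace}, applied to $\bigcup_sA_{\xi,s}$, gives $D_\xi$ and $\langle Y_{\xi,j}:j<\lambda\rangle$. Let $w_\xi$ be the union of the supports of the members of $\bigcup_jY_{\xi,j}$, so $|w_\xi|\le\lambda$. Apply Fodor's lemma on the ordinals of cofinality $\lambda^+$, and thin out. This gives $\xi^*<\theta$ and an unbounded $S\subseteq\theta\setminus(\xi^*+1)$ such that
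\begin{equation}\label{blocks}
w_\xi\subseteq\xi^*\cup[\xi,\xi')\qquad\text{whenever $\xi<\xi'$ are in $S$.}
\end{equation}

\smallskip\noindent\textbf{Step 2: Define the trees of nodes that cannot be excluded.}
Say that $q\in\RR$ \emph{excludes $t$ at $(\xi,s)$} if it forces that no member of $\dot\Sigma_\xi(s)$ is comparable with $t$. In that case it also excludes every extension of $t$. Let
\[
Z_\xi=\{(j,s,t,q\rest\xi^*):q\in Y_{\xi,j}\text{ and $q$ excludes $t$ at }(\xi,s)\}.
\]
This is a subset of size at most $\lambda$ of $\lambda\times\T\times\T\times\RR_{\xi^*}$. There are at most $(\lambda^+)^\lambda=\lambda^+$ such subsets. Shrinking $S$, we may assume that $Z_\xi=Z$ for all $\xi\in S$.

Let $\dot K_{j,s}$ be the $\RR_{\xi^*}$-name for the set of $t\in\T$ for which no $q'$ in the generic filter has $(j,s,t,q')\in Z$. It names a tree. Let $\langle\dot K^\alpha:\alpha<\lambda\rangle$ be an $\RR_{\xi^*}$-name for a list of all unions of small families of narrow trees of the form $\dot K_{j,s}$, in which each union appears $\lambda$ times. Every $\dot K^\alpha$ names a narrow tree, possibly empty.

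\smallskip\noindent\textbf{Step 3: Bound the exit from these trees.}
Work in $V[G]$, where $G\subseteq\RR$ is generic and $r^*\in G$. Some condition of $\PP$ forces that $p_\xi$ is in the generic filter for unboundedly many $\xi\in S$. Otherwise the $\theta$-c.c.\ would give a single bound below $\theta$ for the set of such $\xi$, contradicted by any later $p_\xi$.

By Claim \ref{silver}, $\PP$ forces that $\dot x$ has an initial segment outside each $K^\alpha$. So above the condition just found we can apply Lemma \ref{local} with
\[
B_\delta=\T\setminus K^{c_{\xi^*}(\delta)}.
\]
This gives a condition $p^*$ and a function $\Sigma^*$. As $\Sigma^*$ is coded by a subset of $\lambda$, it lies in $V[G\cap\RR_\zeta]$ for some $\zeta$ with $\xi^*<\zeta<\theta$. Since $\PP$ adds no short sequences, we may extend $p^*$ and find distinct $\xi_i\in S\setminus\zeta$, for $i<\mu$, such that $p^*$ forces every $p_{\xi_i}$ into the generic filter. The sequence $\langle\xi_i:i<\mu\rangle$ is in $V$.

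Return to $V$. Fix $\zeta$, $\langle\xi_i:i<\mu\rangle$, a name $\dot p^*$, an $\RR_\zeta$-name $\dot\Sigma^*$, and $r_0\ge r^*$ forcing the above. We may assume that every condition forces, for all $s$, that $\dot\Sigma^*(s)$ is a small subset of $\T\setminus\dot K^{\dot c_{\xi^*}(\lg(s))}$. Intersecting $\mu$ clubs, we get a name $\dot C$ such that $(r_0,\dot p^*)$ forces the following: $\dot C$ is a club of $\lambda$, and for $\delta\in\dot C$, $\dot x$ has initial segments in $\dot\Sigma^*(\dot x\rest\delta)$ and in each $\dot\Sigma_{\xi_i}(\dot x\rest\delta)$.

\smallskip\noindent\textbf{Step 4: Choose the level.}
The set $D=\bigcap_{i<\mu}D_{\xi_i}$ is closed under unions of short increasing sequences. It is dense, as one sees from an increasing sequence of length $\mu\cdot\omega$ that meets each $D_{\xi_i}$ cofinally often.

Fix a name for a winning strategy of COM in the game of length $\omega+1$ above $\dot p^*$, and put $\delta_0=0$. We build a name for a play. Given $r_n$ and $\delta_n$, let $\dot p^n$ name COM's move in round $n$. Choose $(r_{n+1},\dot q^n)\ge(r_n,\dot p^n)$, a node $s_n\in\T$ and an ordinal $\delta_{n+1}>\delta_n$ such that:
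\begin{itemize}
\item $r_{n+1}\in D$;
\item $(r_{n+1},\dot q^n)$ forces $\dot x\rest\delta_n=s_n$ and $\delta_{n+1}\in\dot C$;
\item $\delta_{n+1}>u$ whenever $(\gamma,u)\in\dom(r_n)$ and $u<\lambda$.
\end{itemize}
Let INC answer with $\dot q^n$.

Put $m=\bigcup_nr_n\in D$, $\delta=\sup_n\delta_n$ and $s=\bigcup_ns_n\in{}^\delta2$. No pair $(\gamma,\delta)$ is in $\dom(m)$. The condition $m$ forces that COM has a move in round $\omega$, and this move forces $\delta\in\dot C$ and $\dot x\rest\delta=s$. Initial segments of $\dot x$ are comparable, so $m$ forces in $\RR$:
\begin{itemize}
\item[$(\dagger)$] some $t\in\dot\Sigma_{\xi_0}(s)$ is comparable with a member of $\dot\Sigma^*(s)$ and, for every $i<\mu$, with a member of $\dot\Sigma_{\xi_i}(s)$.
\end{itemize}
We shall find an extension of $m$ that forces the opposite.

\smallskip\noindent\textbf{Step 5: The relevant trees are narrow.}
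For $i<\mu$ choose $j_i$ such that $Y^i=Y_{\xi_i,j_i}$ is a trace of $m$. Let $G^*\subseteq\RR_{\xi^*}$ be generic with $m\rest\xi^*\in G^*$. Call $q\in Y^i$ \emph{available} if $q\rest\xi^*\in G^*$. As $Z=Z_{\xi_i}$, a node $t$ lies outside $K_{j_i,s}$ exactly when some available $q\in Y^i$ excludes $t$ at $(\xi_i,s)$. We claim:
\begin{itemize}
\item[$(\ddagger)$] for all $i<\mu$ and $\alpha\in\lambda\setminus\ran(m)$, there are an available $q\in Y^i$ and a small $F\subseteq{}^\alpha2$ such that $q\Vdash\dot\Sigma_{\xi_i}(s)=F$.
\end{itemize}
Let $r\in\RR_{\xi^*}$ extend $m\rest\xi^*$. By Claim \ref{basic}(\ref{b4}) and then (\ref{b3}), $r\cup m\cup\{((\xi_i,\delta),\alpha)\}$ is a condition. Extend it to some $r'$ above a member $a$ of $A_{\xi_i,s}$. Then $a$ decides $\dot c_{\xi_i}(\delta)$ to be $\alpha$, and so decides $\dot\Sigma_{\xi_i}(s)$ to be a small subset of ${}^\alpha2$. By Lemma \ref{trace}(b), some $q\in Y^i$ extends $a$ and is compatible with $r'$. In particular $q\rest\xi^*$ is compatible with $r$. So the restrictions to $\xi^*$ of the suitable $q$ are predense above $m\rest\xi^*$, and $(\ddagger)$ follows.

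A condition $q$ as in $(\ddagger)$ excludes every node of length at most $\alpha$ that is not an initial segment of a member of $F$. Since $\alpha$ can be arbitrarily large, $K_{j_i,s}$ is narrow. Hence
\[
K=\bigcup_{i<\mu}K_{j_i,s}
\]
equals $K^{\alpha^*}$ for some $\alpha^*\in\lambda\setminus\ran(m)$.

\smallskip\noindent\textbf{Step 6: Exclude all continuations.}
The condition $m\rest\zeta\cup\{((\xi^*,\delta),\alpha^*)\}$ has its restriction to $\xi^*$ in $G^*$. So we can extend $G^*$ to a generic $G'\subseteq\RR_\zeta$ containing it. In $V[G']$, the set $F^*=\Sigma^*(s)$ is small and disjoint from $K$. Choose $\alpha\in\lambda\setminus\ran(m)$ above the lengths of its members.

By $(\ddagger)$, take an available $q_0\in Y^0$ and a small $F\subseteq{}^\alpha2$ with $q_0\Vdash\dot\Sigma_{\xi_0}(s)=F$. Since $|F|\le\mu$, we may write $F\setminus K=\{t_i:i\in I\}$ with $I\subseteq\mu\setminus\{0\}$. For $i\in I$ we have $t_i\notin K_{j_i,s}$, so some available $q_i\in Y^i$ excludes $t_i$ at $(\xi_i,s)$. These choices form a short sequence, so they lie in $V$. Take $r\in G'$ that forces $\dot\Sigma^*(s)=F^*$ and extends $m\rest\zeta$ and all the $q_i\rest\xi^*$. Put
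\[
m^+=r\cup m\cup\bigcup_{i\in I\cup\{0\}}q_i.
\]
By \eqref{blocks} and $\xi_i\ge\zeta$, we have $m^+\rest\zeta=r$, and each coordinate $\gamma\ge\zeta$ is in the support of at most one $q_i$. So at such a coordinate $m^+$ agrees with $m$ or with some $m\cup q_i$, which is a condition by Lemma \ref{trace}(a). Hence $m^+$ is a function, and by Claim \ref{basic}(\ref{b1}) it is a condition.

Now $m^+$ forces $\dot\Sigma_{\xi_0}(s)=F$ and $\dot\Sigma^*(s)=F^*$. If $t\in F$ is comparable with a member of $F^*$, then it extends that member, so it lies outside the tree $K$. Thus $t=t_i$ for some $i\in I$, and $m^+$ forces that $t$ is comparable with no member of $\dot\Sigma_{\xi_i}(s)$. So $m^+$ forces the negation of $(\dagger)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take every graph to be empty. Then $\RR_\theta$ consists of all small partial functions from $\theta\times\kappa$ to $\lambda$. This is the forcing that adds $\theta$ many $\lambda$-Cohen reals, and it satisfies the $\lambda^+$-c.c. Apply Theorem \ref{main}.
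\end{proof}

\begin{rem}
The chain condition in Theorem \ref{main} is optimal. The forcing of all skeletons is ${<}\lambda$-complete and has size $2^\lambda$, which equals $\theta$ in $V^{\RR}$. It is also tree-bounding. Indeed, given a name $\dot f$ for a new function, build conditions $r_\rho$ for $\rho\in\T$, increasing along each branch and intersecting at limits. Choose $r_{\rho\cat k}$ with trunk extending $\tr(r_\rho)\cat k$, so that $r_{\rho\cat0}$ and $r_{\rho\cat1}$ force incomparable initial segments of $\dot f$. The trunks form a skeleton satisfying $(\circ)$, and the proof of Theorem \ref{Qbounding} applies.
\end{rem}

\section{Cohen Forcing as a Basis}\label{sec:suslin}

It remains to deal with forcings that add no $\lambda$-real. In this section $\lambda$ is regular and uncountable, and $\kappa>\lambda$ is weakly compact in $V$. Let $\LL$ be the L\'evy collapse $\mathrm{Col}(\lambda,{<}\kappa)$. In $V^{\LL}$ we have $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+=\kappa$.

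We use weak compactness in the following form (see \cite[Section 16]{Cum}). Let $M\prec\mathscr H(\kappa^+)$ be transitive, of size $\kappa$, and closed under ${<}\kappa$-sequences. Then there is an elementary embedding $j:M\to M'$ with critical point $\kappa$, where $M'$ is transitive and closed under ${<}\kappa$-sequences.

\subsection{The Chain Condition}

\begin{defn}
A \emph{standard tree} is a tree order on $\kappa$ whose level $\epsilon$ is the interval $[\lambda\cdot\epsilon,\lambda\cdot(\epsilon+1))$, for each $\epsilon<\kappa$. It is \emph{Aronszajn} if it has no cofinal branch. A \emph{specializing iteration} is a colouring iteration in which each $\dot\Gamma_\beta$ names the comparability graph of a standard Aronszajn tree $\dot T_\beta$.
\end{defn}

Such graphs are thin: a node above level $\epsilon$ has the same neighbours below $\lambda\cdot\epsilon$ as its predecessor on level $\epsilon$.

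\begin{lem}[after Laver and Shelah]\label{LSlemma}
In $V^{\LL}$, every specializing iteration of length at most $\kappa^+$ satisfies the $\kappa$-c.c.
\end{lem}

\begin{proof}
Any $\kappa$ conditions have supports bounded in $\kappa^+$, so it suffices to treat a length $\gamma^*<\kappa^+$. By the weak homogeneity of $\LL$, it is enough to consider an iteration which the empty condition forces to be specializing. We work in $V$.

Take the domains of collapse conditions to be disjoint from those of conditions of the iteration. For $\gamma\le\gamma^*$ let
\[
\SSS_\gamma=\{\ell\cup r:\ell\in\LL,\ r\in V,\ \ell\Vdash r\in\dot\RR_\gamma\},
\]
ordered by inclusion. This is a dense part of $\LL*\dot\RR_\gamma$ of size $\kappa$, and it suffices to prove that it has the $\kappa$-c.c. Write $(\ell\cup r)\rest\beta=\ell\cup(r\rest\beta)$. A function $p=\ell\cup r$ belongs to $\SSS_\gamma$ iff, for every $\beta<\gamma$, $p\rest\beta$ belongs to $\SSS_\beta$ and forces the monochromatic pairs of $r$ at $\beta$ to be incomparable in $\dot T_\beta$. So Claim \ref{basic} holds for the $\SSS_\gamma$ as well.

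Choose $j:M\to M'$ as above, where $M$ contains the sequence of the $\SSS_\gamma$ and of nice names for the trees. For $p\in j(\SSS_\gamma)$, put $p^-=\{a\in M:j(a)\in p\}$. Every entry of $p$ whose argument is in the range of $j$ belongs to $j[p^-]$, since its value is below $\kappa$. Call $p,q\in j(\SSS_\gamma)$ \emph{twins} if $p^-=q^-$. We prove by induction on $\gamma\le\gamma^*$:
\begin{itemize}
\item[$(*)_\gamma$] if $p,q\in j(\SSS_\gamma)$ are twins, $Z\in M$, $Z\subseteq\SSS_\gamma$ and $p\in j(Z)$, then $q$ is compatible with $j(z)$ for some $z\in Z$.
\end{itemize}

\smallskip\noindent\textbf{Consequences of $(*)_\gamma$.}
Let $A\in M$ be an antichain of $\SSS_\gamma$. Taking $p=q\in j(A)$ and $Z=A$ shows that $j(A)=j[A]$, so $|A|<\kappa$. As $M\prec\mathscr H(\kappa^+)$, the forcing $\SSS_\gamma$ has the $\kappa$-c.c. It follows that every maximal antichain $A$ is in $M$, and $j[A]=j(A)$ is maximal. So $j\rest\SSS_\gamma$ is a complete embedding into $j(\SSS_\gamma)$.

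Moreover, for twins $p,q$, some condition of $\SSS_\gamma$ forces both into the quotient $j(\SSS_\gamma)/\dot G$. Otherwise there is a maximal antichain $A_0\cup A_1$ such that $p$ is incompatible with all members of $j[A_0]$, and $q$ with all members of $j[A_1]$. Let $Z$ be the set of conditions incompatible with all members of $A_0$. Then $p\in j(Z)$. A common extension of $q$ and some $j(z)$, $z\in Z$, is incompatible with every member of $j[A_0\cup A_1]$, a contradiction.

\smallskip\noindent\textbf{Separating one pair of nodes.}
Assume $(*)_\beta$ for all $\beta<\gamma$, and let $p,q\in j(\SSS_\gamma)$ be twins. Let $\beta<\gamma$ and $u,v\in[\kappa,j(\kappa))$. Say that $p,q$ \emph{separate} $(\beta,u,v)$ if there are distinct $u',v'<\kappa$ on the same level such that, in $j(\dot T_\beta)$,
\[
p\rest j(\beta)\Vdash\text{``$u'$ is below $u$''}\qquad\text{and}\qquad q\rest j(\beta)\Vdash\text{``$v'$ is below $v$''.}
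\]
We show that $p,q$ can be extended to twins that separate $(\beta,u,v)$.

The conditions $p\rest j(\beta)$ and $q\rest j(\beta)$ are twins. So there is a generic $G\subseteq\SSS_\beta$ such that both lie in $Q=j(\SSS_\beta)/G$. The forcing $Q$ makes $T_\beta$ the first $\kappa$ levels of $j(\dot T_\beta)$, and $u,v$ lie above these levels. For some $\epsilon<\kappa$, two extensions of $p\rest j(\beta)$ in $Q$ force different predecessors of $u$ on level $\epsilon$. Otherwise these predecessors would form a cofinal branch of $T_\beta$ in $V[G]$. Choose $q_0\in Q$ above $q\rest j(\beta)$ deciding the predecessor of $v$ on level $\epsilon$. Then choose $p_0\in Q$ above $p\rest j(\beta)$ forcing a different predecessor for $u$.

Given $p_n,q_n\in Q$, both $p_n^-$ and $q_n^-$ are subsets of the total function $\bigcup G$. So some $g_n\in G$ contains both. Extend $p_n,q_n$ to $p_{n+1},q_{n+1}\in Q$ above $j(g_n)$. The resulting sequences are in $V$, hence in $M'$. Their unions $p_\omega,q_\omega$ are conditions of $j(\SSS_\beta)$, and $p_\omega^-=\bigcup_ng_n=q_\omega^-$. Then $p\cup p_\omega$ and $q\cup q_\omega$ are twins separating $(\beta,u,v)$.

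\smallskip\noindent\textbf{Proof of $(*)_\gamma$.}
Let $p,q,Z$ be as in $(*)_\gamma$. Being twins is preserved by unions of short increasing sequences, and separation is preserved by extension. So we can treat a small set of triples in turn and repeat this $\omega$ times. We get twins $p'\ge p$ and $q'\ge q$ that separate $(\beta,u,v)$ whenever $u,v\ge\kappa$, $(j(\beta),u)\in\dom(p')$ and $(j(\beta),v)\in\dom(q')$. Fix witnesses $u',v'$ for each such triple.

Put $d=(p')^-=(q')^-$. For $v\ge\kappa$ with $(j(\beta),v)\in\dom(q')$, let $b_{\beta,v}\subseteq\kappa$ be the set of the witnesses $v'$ chosen for triples $(\beta,u,v)$. Let $\mathscr B$ be the set of the pairs $(\beta,b_{\beta,v})$. These objects are small, so $d,\mathscr B\in M$. Consider the following properties of a condition $\bar p\in\SSS_\gamma$:
\begin{enumerate}
\item[(i)] $\bar p$ contains $d$ and extends a member of $Z$;
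\item[(ii)] if $(\beta,b)\in\mathscr B$ and $(\beta,u)\in\dom(\bar p)\setminus\dom(d)$, then there are $v'\in b$ and $u'\ne v'$ on the same level such that $\bar p\rest\beta$ forces $u'$ to be below $u$ in $\dot T_\beta$.
\end{enumerate}
In $M'$, the condition $p'$ has these properties with all parameters moved by $j$. So by elementarity some $\bar p\in\SSS_\gamma$ has them.

We check that $j(\bar p)\cup q'$ is a condition. It is a function, because each entry of $q'$ with argument in the range of $j$ lies in $j(d)\subseteq j(\bar p)$. Consider a monochromatic pair belonging neither to $j(\bar p)$ nor to $q'$. It lies at a coordinate $j(\beta)$, and consists of $u$ with $(\beta,u)\in\dom(\bar p)\setminus\dom(d)$ and $v\ge\kappa$ with $(j(\beta),v)\in\dom(q')$. By (ii) for $b_{\beta,v}$, the conditions $j(\bar p)\rest j(\beta)$ and $q'\rest j(\beta)$ place $u$ and $v$ above distinct nodes of one level. So any common extension of them forces $u,v$ to be incomparable. Induction on the coordinate now gives $j(\bar p)\cup q'\in j(\SSS_\gamma)$. By (i), this proves $(*)_\gamma$.
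\end{proof}

\subsection{The Final Model}

\begin{proof}[Proof of Theorem A]
First add a Cohen subset of $\kappa^+$. This adds no subset of $\kappa$, so $\kappa$ remains weakly compact, and it gives $2^\kappa=\kappa^+$. Then force with $\LL$. Now $\lambda$ is still a successor cardinal, $\lambda^{<\lambda}=\lambda$, $2^\lambda=\lambda^+=\kappa$ and $2^\kappa=\kappa^+$.

Define a specializing iteration of length $\theta=\kappa^+$. By Lemma \ref{LSlemma}, each proper initial segment has the $\kappa$-c.c. It has size at most $\kappa$, so it has at most $\theta$ nice names for relations on $\kappa$. The usual bookkeeping presents each such name at some later stage $\beta$. Let $\dot T_\beta$ be that relation if it is a standard Aronszajn tree, and any standard Aronszajn tree otherwise. One exists by Specker's theorem \cite{Spe} that $\lambda^{<\lambda}=\lambda$ yields a $\lambda^+$-Aronszajn tree; take $\lambda$ disjoint copies to make all levels of size $\lambda$.

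By Lemma \ref{LSlemma}, $\RR_\theta$ has the $\kappa$-c.c. So every standard Aronszajn tree of the final model appears at an intermediate stage. It is Aronszajn there and at all later stages, and hence it is some $T_\beta$. Therefore it is a union of $\lambda$ antichains.

In the final model, let $\PP$ be atomless, ${<}\lambda$-strategically complete and $\lambda^+$-c.c. By Theorem \ref{main}, it is enough to show that $\PP$ adds a new $\lambda$-real. If not, we may pass to a cone and assume that it adds none. By the chain condition, it then adds no $\lambda$-sequence of ordinals. So any $\lambda$ maximal antichains of its Boolean completion have a common refinement. Build a refining sequence $\langle A_\epsilon:\epsilon<\kappa\rangle$ of maximal antichains in which every member of $A_\epsilon$ is split in $A_{\epsilon+1}$. Their union is a tree $U$ of height $\kappa$ with no antichain of size $\kappa$. As every node splits, $U$ has no cofinal branch.

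The disjoint union of $\lambda$ copies of $U$ is isomorphic to a standard Aronszajn tree. So $U$ is a union of $\lambda$ antichains, and one of them has size $\kappa$. This is a contradiction.
\end{proof}

Taking $\lambda=\aleph_1$ in Theorems A and C, we obtain:

\begin{cor}
If ZFC is consistent with a weakly compact cardinal, then the following statement is independent of $\mathrm{ZFC}+\mathrm{CH}$: every atomless countably closed $\aleph_2$-c.c.\ forcing adds a Cohen subset of $\omega_1$.
\end{cor}

\end{document}
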